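\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\pev}{\partial\!\operatorname{ev}}
\newcommand{\Ev}{\operatorname{Ev}}
\newcommand{\ft}{\operatorname{ft}}
\newcommand{\CR}{\operatorname{cr}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Star}{\operatorname{Star}}
\newcommand{\sgn}{\operatorname{sgn}}

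\begin{document}

\title{Cross-ratio floor diagrams via truncation of tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tropical enumerative geometry, cross-ratios, floor diagrams}
\subjclass[2020]{14N10, 14T90}

\begin{abstract}
Goldner proved that rational tropical curves in $\R^3$ subject to point,
tangency and cross-ratio conditions are counted by cross-ratio floor diagrams.
We give a short proof that works in $\R^m$ for every $m\geq 2$.

We center all conditions on one vertical line. A single deformation, called
\emph{truncation}, then shows that the curves to be counted are the trees
underlying the floor diagrams, and that their weights split over the vertices.
\end{abstract}

\maketitle

\section*{Introduction}

Four marked points on a rational curve have one modulus, their
\emph{cross-ratio}, and prescribing it is a condition of codimension one.
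Its tropical analogue was defined by Mikhalkin \cite{Mi}. Tyomkin's
correspondence theorem \cite{Ty} turns counts of algebraic curves with point and
cross-ratio conditions into instances of the following problem.

\begin{center}
\fbox{\parbox{0.9\textwidth}{Compute the weighted number of rational tropical
curves in $\R^m$ with prescribed degree that meet given points and have given
cross-ratios.}}
\end{center}

Without cross-ratios, such numbers are computed by the \emph{floor diagrams} of
Brugall\'e and Mikhalkin \cite{BM1,BM2}; for higher dimension see also
Torchiani \cite{To}. Goldner treated cross-ratios in the plane in \cite{G1,G2}.
In \cite[Theorem 5.1]{G3} he expressed the count for $m=3$, with tangency
conditions allowed, as a sum over \emph{cross-ratio floor diagrams}. He left the
case $m>3$ open.

Goldner's proof, the only one we know of, keeps the conditions in general
position. It builds on the cross-ratio multiplicities of \cite{G1} and on a
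theory of condition flows \cite[Section 2]{G3}. It then needs a case analysis to
decompose curves into floors, an iterated Laplace expansion to cut an elevator,
and a second case analysis to control the conditions that floors impose on each
other \cite[3.5, 3.14, 3.19]{G3}. As the multiplicity of a curve need not be a
product over its floors, the conditions are finally moved, diagram by diagram,
before the floors are glued.

We prove the same formula for all $m\geq2$ (Theorem \ref{thm:main}) without
these tools. The count is an intersection number, so general position is
unnecessary, and we center all conditions on the vertical axis.

\begin{example}\label{ex:line}
Move two general points $p_1,p_2\in\R^3$ onto the vertical axis, with $p_1$ below
$p_2$. The tropical line through them tends to a curve with two vertices. One is
at $p_1$ and carries the vertical end. The other is at $p_2$ and carries the
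three remaining non-contracted ends. This curve is already a picture of its
floor diagram.
\end{example}

The one geometric input is Proposition \ref{prop:key}: in a $k$-dimensional
cycle cut out by centered conditions, the part of a curve spanned by its
contracted and vertical ends lies over the standard tropical linear space of
dimension $k$. Otherwise, truncating its coordinates would give $k+1$
independent deformations. For $k=0$ this implies that the phenomenon of Example
\ref{ex:line} always occurs. For arbitrary $k$ it splits the weight of such a
curve into vertex multiplicities. Beyond this, the proof uses only the
construction of the moduli spaces and the formal properties of intersection
products listed in Section \ref{sec:prelim}. It uses no result of
\cite{G1,G2,G3} and no correspondence theorem.

Several ideas come from earlier work. The case $k=0$ of Proposition
\ref{prop:key} plays the role of the hypercube lemma of \cite{BM1}. Truncation
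imitates the use of projective transformations in Kleiman's transversality
theorem \cite{Kl}, and rests on the familiar fact that tropical linear systems
are closed under tropical addition \cite{HMY}. Splitting a diagonal once the
directions of the push-forwards are known is the method of Rau
\cite[Sections 4 and 5]{Ra}. The shape of the result is that of a degeneration
formula, compare \cite{CJMR}. A different splitting formula, for the
multiplicity of a single curve, is due to Mandel and Ruddat
\cite[Theorem 4.4]{MR}. The diagrams and their multiplicities are Goldner's,
written for arbitrary $m$.

\subsection*{Future research}
For $m=3$ the vertex multiplicities can be computed by the recursion of
\cite{G2}. For $m>3$ they are counts in $\R^{m-1}$ in which contracted ends meet
linear spaces, and we do not give a recursion for them.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:trunc} introduces
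truncation, and Section \ref{sec:floors} finds the curves that satisfy centered
conditions, together with their weights. Floor diagrams are defined in Section
\ref{sec:diagrams}. The formula is proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}
Fix $m\geq 2$ and put $r:=m-1$ and $[n]:=\{1,\dots,n\}$. Let $z=x_m$ be the last
coordinate of $\R^m$ and let $\pi:\R^m\to\R^r$ forget it. We call $\ker\pi$ the
\emph{axis}. The vectors
\[
u_0:=e_1+\dots+e_m,\qquad u_j:=-e_j\quad(1\leq j\leq r)
\]
form a basis of $\mathbb{Z}^m$ with sum $e_m$. Let $y_0,\dots,y_r$ be the dual
coordinates, and set
\[
s_j:=y_j-\min(y_0,\dots,y_r)\geq 0\qquad(0\leq j\leq r).
\]
Explicitly, $s_0=\max(0,x_1,\dots,x_r)$ and $s_j=s_0-x_j$ for $j\geq1$. Thus the
$s_j$ are also functions on $\R^r$.
\end{notation}

\subsection{Tropical intersection theory}
We work with the cycles of \cite{AR}. The support of a cycle $X$ is $|X|$, and
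$\Star_xX$ is the weighted fan that agrees with $X-x$ near the origin. We put
$\deg X=0$ unless $X$ is zero-dimensional.

Let $X$ be a cycle in a vector space $V$ with a lattice, let $f:V\to\R^q$ be
integer linear, and let $A=\varphi_1\cdots\varphi_c\cdot\R^q$ for rational
functions $\varphi_i$. We write
\[
f^*A\cdot X:=(\varphi_1\circ f)\cdots(\varphi_c\circ f)\cdot X.
\]
If $X$ is identified with the graph of $f|_X$, this is its intersection product
with $V\times A$. So it does not depend on the choice of the $\varphi_i$, and it
is a stable intersection \cite[Proposition 2.15]{JY}. We use the following
standard facts.
\begin{enumerate}[label=(I\arabic*),ref=(I\arabic*)]
\item\label{I1}
The degree of $f^*A\cdot X$ does not change when $A$ is translated. Push-forward
preserves degrees, commutes with Cartesian products, and satisfies the projection
formula $f_*((\varphi\circ f)\cdot X)=\varphi\cdot f_*X$. See \cite{AR} and
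\cite[Section 1.1]{Ra}.
\item\label{I2}
Products are local:
$\Star_x(f^*A\cdot X)=f^*(\Star_{f(x)}A)\cdot\Star_xX$.
See \cite[Section 1.2]{Ra}.
\item\label{I3}
Suppose that $X$ and $A$ have positive weights and that $v\in\R^q$ is general.
For small $\tau>0$, the polyhedral set $|X|\cap f^{-1}(|A|+\tau v)$ has dimension
at most $\dim X-c$. Its limit for $\tau\to0$ is $|f^*A\cdot X|$. See
\cite[Proposition 2.7]{JY} and the discussion following it.
\end{enumerate}

\begin{definition}[Standard linear spaces]
For $0\leq c\leq r$ let $\Lambda^c:=s_0^{\,c}\cdot\R^r$ be the $c$-fold
self-intersection of the standard tropical hyperplane. It consists of the cones
spanned by $r-c$ of the vectors $\pi(u_j)$, each with weight one
\cite[Section 3]{AR}. Equivalently, its support is the set where at least $c+1$
of the $s_j$ vanish. In particular $\Lambda^c\cdot\Lambda^{r-c}=\Lambda^r$ is
the origin with weight one.
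\end{definition}

\begin{remark}\label{rem:irred}
Every cycle of dimension $r-c$ supported in $\Lambda^c$ is a multiple of
$\Lambda^c$. Indeed, the only linear relation among the normal vectors at a cone
of codimension one is that their sum vanishes. Balancing therefore forces
adjacent maximal cones, and hence all maximal cones, to have the same weight.
\end{remark}

\subsection{Tropical moduli spaces}

\begin{definition}[Degree]
A \emph{degree of size $d\geq0$} is a nonempty finite labeled family $\Delta$ of
vectors with sum zero, consisting of $d$ copies of each of $u_0,\dots,u_r$ and
some nonzero integer multiples of $e_m$. The latter are called \emph{vertical}.
These are the degrees $\Delta^m_d(\alpha,\beta)$ of \cite{G3}.
\end{definition}

Let $n\geq1$ and $I:=[n]\sqcup\Delta$. The space $\M_{0,I}$ parametrizes metric
trees $\Gamma$ whose vertices have valence at least three and whose unbounded
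edges, the \emph{ends}, are labeled by $I$. A \emph{curve} $C=(\Gamma,h)$ is such
a tree with a continuous map $h:\Gamma\to\R^m$ that is affine with integer
direction vector on each edge and is \emph{balanced}, meaning that the outgoing
directions at each vertex add up to zero. The ends in $[n]$ are contracted, and
the others have the directions given by $\Delta$.

By \cite[Sections 3 and 4]{GKM}, curves form a tropical fan
\[
\M:=\M_{0,n}(\R^m,\Delta)\cong\M_{0,I}\times\R^m
\]
of dimension $\#I-3+m$ with all weights one. Its cones correspond to
combinatorial types. The lengths of the bounded edges and the position of the
first contracted end are lattice coordinates on each cone. Forgetful maps and
the evaluations $\ev_i:\M\to\R^m$ at contracted ends are integer linear. A
vertical end $a$ is contracted by $\pi\circ h$, so it has an integer linear
evaluation $\pev_a:\M\to\R^r$.

\subsection{Cross-ratios and the numbers of interest}
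A \emph{cross-ratio} is a set $\lambda$ of four ends. Let
$\ft_\lambda:\M\to\M_{0,4}$ be its forgetful map. Let $\CR_\lambda:\M\to\R$ be
the composition of $\ft_\lambda$ with a linear function taking the values
$1,-1,0$ on the three primitive ray generators of $\M_{0,4}$. The (degenerated)
cross-ratio condition $\ft_\lambda^*(0)$ is $\CR_\lambda^*(0)$, that is,
intersection with $\max(\CR_\lambda,0)$. Permuting the three values changes this
maximum only by a linear function, so the choice does not matter. In particular,
$\ft_\lambda$ vanishes on the support of any product containing this factor.

\begin{definition}[Conditions]\label{def:conditions}
A \emph{set of conditions} consists of
\begin{itemize}
\item a point $p_i\in\R^m$ for each $i\in[n]$,
\item a \emph{tangency condition} $A_a$ for each vertical end $a$, which is a
positive integer multiple of a translate of some $\Lambda^{c_a}$ (the choice
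$A_a=\Lambda^0=\R^r$ imposes nothing),
\item cross-ratios $\lambda_1,\dots,\lambda_l$ all of whose entries are
contracted or vertical ends.
\end{itemize}
Let $\Ev:\M\to\R^q$ have as components all $\ev_i$, $\pev_a$ and
$\CR_{\lambda_1},\dots,\CR_{\lambda_l}$, and put
\[
A:=\prod_i\{p_i\}\times\prod_aA_a\times\{0\}^l,\qquad
Z:=\Ev^*A\cdot\M,\qquad N:=\deg Z .
\]
The cycle $Z$, which may be zero, has dimension
\begin{equation}\label{eq:dim}
k=\#\Delta-3+m-rn-l-\sum_ac_a .
\end{equation}
We call the conditions and the cycle $Z$ \emph{centered} if $A_a=\Lambda^{c_a}$
for all $a$ and the points lie on the axis with $z(p_1)<\dots<z(p_n)$.
\end{definition}

For $m=3$, $k=0$ and conditions in general position, $N$ is the number
$N_{\Delta^3_d(\alpha,\beta)}(\dots)$ of \cite{G3}. The multi line conditions
$L_a$ there have $c_a=1$, and the conditions $P_a$ have $c_a=2$. Our restriction
on the entries of cross-ratios is the hypothesis of \cite[Theorem 5.1]{G3}.

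\section{Truncation}\label{sec:trunc}

\begin{definition}[Skeleton]
The \emph{skeleton} $S\subset\Gamma$ of a curve is the smallest subtree
containing all contracted and all vertical ends. There is at least one end of
each kind, so $S$ is a union of paths between such ends.
\end{definition}

The value $\Ev(C)$ depends only on the labeled metric tree $S$ and on $h|_S$.
This is where the restriction on cross-ratios enters.

\begin{definition}[Truncation]
For $t=(t_0,\dots,t_r)\in\R_{>0}^m$ define $\rho_t:\R^m\to\R^m$ by
\[
y_j\circ\rho_t:=\min(y_j,\ y_0+t_j,\ \dots,\ y_r+t_j).
\]
This map commutes with translations along the axis and preserves
$\min(y_0,\dots,y_r)$. Hence
\begin{equation}\label{eq:trunc}
s_j\circ\rho_t=\min(s_j,t_j).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:curves}
For every $C=(\Gamma,h)\in\M$ and every $t$ there is a curve $C_t\in\M$ that has
the same skeleton $S$ and maps it to $\R^m$ by $\rho_t\circ h$.
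\end{lemma}

\begin{proof}
Call a piecewise affine function on $S$ with integer slopes \emph{concave} if at
every point the sum of its outgoing slopes is at most zero. A minimum of
finitely many concave functions is concave, because its outgoing slopes at a
point are at most those of any function attaining the minimum there.

An edge that leaves $S$ leads only to ends with directions among the $u_j$, so
its direction is a sum of such vectors. By balancing, each $y_j\circ h$ is
concave on $S$. Hence so is each $y_j\circ\rho_t\circ h$. Wherever the outgoing
slopes of the latter add up to $-b<0$, attach $b$ ends of direction $u_j$ to $S$.
Doing this for all $j$ gives a balanced tree, whose vertices we take to be its
points of valence at least three.

The contracted and vertical ends keep their directions, since $\rho_t$ commutes
with translations along the axis. The directions of all ends add up to zero and
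the $u_j$ form a basis, so exactly $d$ ends of each direction $u_j$ were
attached. Give them the corresponding labels of $\Delta$ in any order.
\end{proof}

\begin{lemma}\label{lem:conditions}
Let $w\in\R^m$ satisfy $s_j(w)<t_j$ for all $j$. Then $\rho_t$ fixes $w$ and maps
$w+\pi^{-1}(\Lambda^c)$ into itself for every $c$.
\end{lemma}

\begin{proof}
The first claim is immediate from the definition. A point $x$ lies in
$w+\pi^{-1}(\Lambda^c)$ if and only if the minimum of the numbers
$s_j(x)-s_j(w)$ is attained at least $c+1$ times. This minimum is at most zero,
since some $s_j(x)$ vanishes. By \eqref{eq:trunc}, any of these numbers that
changes under $\rho_t$ is positive both before and after the change.
\end{proof}

\begin{proposition}\label{prop:key}
Let $Z$ be a centered cycle of dimension $k$ with $0\leq k\leq r$. Then every
curve in $|Z|$ satisfies $\pi(h(S))\subset\Lambda^{r-k}$.
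\end{proposition}

\begin{proof}
For $C\in\M$ put $\mu_j(C):=\max_S(s_j\circ h)\geq0$. The function $s_j\circ h$
is convex on each edge and constant on the ends of $S$, so the maximum is
attained at a vertex of $C$. Hence $\mu=(\mu_0,\dots,\mu_r)$ is a continuous
piecewise linear map on $\M$. It suffices to show that at most $k$ of the
$\mu_j(C)$ are positive if $C\in|Z|$.

Suppose instead that $k+1$ of them exceed some $\epsilon>0$. By \ref{I3}, an
arbitrarily small translation of the conditions makes the set $W$ of curves
satisfying them at most $k$-dimensional, while $W$ contains a curve $C'$ so close
to $C$ that $k+1$ of the $\mu_j(C')$ still exceed $\epsilon$. Choose the
translation so small that all $s_j$ are less than $\epsilon$ at the translated
points and at the translated origins of the tangency conditions.

By Lemmas \ref{lem:curves} and \ref{lem:conditions}, $C'_t\in W$ for all
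$t\in[\epsilon,\infty)^m$. By \eqref{eq:trunc},
\[
\mu_j(C'_t)=\min(\mu_j(C'),t_j).
\]
So $\mu(W)$ contains a box of dimension $k+1$. This is impossible, since $\mu$ is
piecewise linear and $\dim W\leq k$.
\end{proof}

\section{Floor decomposition}\label{sec:floors}

\subsection{Curves satisfying centered conditions}

\begin{definition}[Floor tree]\label{def:tree}
Fix a set of conditions. A \emph{floor tree} $T$ is a tree with vertex set $[n]$
and edge set $E$, together with positive integer weights $\omega(e)$ for $e\in E$
and a decomposition $\Delta=\delta_1\sqcup\dots\sqcup\delta_n$ into possibly
empty parts. We regard the end $i$ and the ends in $\delta_i$ as attached to the
vertex $i$, and require the following.
\begin{enumerate}[label=(T\arabic*),ref=(T\arabic*)]
\item\label{T1}
Let $\Delta_i$ consist of $\delta_i$ and, for each edge $e=ij$, the vector
$\sgn(j-i)\,\omega(e)\,e_m$ with label $e$. Then every $\Delta_i$ has sum zero,
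and is therefore a degree. Its size is the \emph{size} of the vertex $i$.
\item\label{T2}
For each given cross-ratio $\lambda$ there is a vertex $i$, necessarily unique,
such that the paths from $i$ to the entries of $\lambda$ start with four
different edges or ends. We say that $\lambda$ is \emph{satisfied at $i$}. These
four form a subset $\lambda^\to$ of $I_i:=\{i\}\sqcup\Delta_i$.
\end{enumerate}
\end{definition}

If the conditions are centered, a floor tree $T$ defines a curve $C_T\in\M$: put
the vertex $i$ at $p_i$ and give the edge $e=ij$ the length
$|z(p_j)-z(p_i)|/\omega(e)$. Different floor trees give different curves.

\begin{proposition}\label{prop:support}
Let $Z$ be a centered cycle of dimension zero. Then every $C\in|Z|$ equals $C_T$
for a floor tree $T$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:key}, the skeleton of $C$ is mapped to the axis. Let $U$
be the vector space of deformations of $C$ generated by translation along the
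axis and by changes of the bounded edge lengths with $\ev_1$ fixed. Its dimension
is the number of vertices of $C$, and $\Star_C\M$ is invariant under $U$.

These deformations keep the skeleton on the axis, and they preserve
$\ft_\lambda=0$, which depends only on the combinatorial type. So the only
coordinates of $\Ev$ that can be nonzero on $U$ are the $n$ heights
$z\circ\ev_i$. By \ref{I2}, $\Star_CZ$ is invariant under the kernel of
$\Ev|_U$. As $\Star_CZ$ is a point, this kernel is zero. Thus $C$ has at most $n$
vertices.

The $n$ contracted ends have different images, so every vertex carries exactly
one of them. Each bounded edge then joins some $p_i$ to some $p_j$ with $i<j$,
and has direction $\omega(e)e_m$ with $\omega(e)>0$. Balancing gives \ref{T1},
and $\ft_\lambda(C)=0$ gives \ref{T2}.
\end{proof}

\subsection{Cutting elevators}

\begin{construction}\label{con:cut}
Let $T$ be a floor tree. Its edges are called \emph{elevators}. For each vertex
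$i$, let $Z_i$ be the cycle in $\M_{0,1}(\R^m,\Delta_i)$ defined by the point
$p_i$, the tangency conditions of the vertical ends in $\delta_i$, and the
cross-ratios $\lambda^\to$ for those $\lambda$ that are satisfied at $i$. The
ends coming from elevators carry no tangency condition. They are vertical, so
this is a set of conditions in the sense of Definition \ref{def:conditions}. It
is centered if the original one is.

The point condition cuts out a copy of $\M_{0,I_i}$ with weight one. We therefore
view $C_i\in\M_{0,I_i}$ as a curve of degree $\Delta_i$ with its contracted end
at $p_i$, and $Z_i$ as a cycle in $\M_{0,I_i}$. For an elevator $e=ij$, let $D_e$
denote the pull-back of $0\in\R^r$ along
\[
\M_{0,I_1}\times\dots\times\M_{0,I_n}\to\R^r,\qquad
(C_1,\dots,C_n)\mapsto\pev_e(C_i)-\pev_e(C_j).
\]
\end{construction}

\begin{proposition}\label{prop:weight}
Let $Z$ be a centered cycle of dimension zero and let $T$ be a floor tree. The
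weight of $C_T$ in $Z$, which may be zero, is
\[
\prod_{e\in E}\omega(e)\cdot
\deg\Bigl(\prod_{e\in E}D_e\cdot(Z_1\times\dots\times Z_n)\Bigr).
\]
\end{proposition}

\begin{proof}
Let $\Sigma:=\Star_{C_T}\M$ and
$A_0:=\{0\}\times\prod_a\Lambda^{c_a}\times\{0\}$, the star of $A$ at
$\Ev(C_T)$. By \ref{I2}, the weight is $\deg(\Ev^*A_0\cdot\Sigma)$.

A curve near $C_T$ arises by moving the first contracted end, changing the
lengths of the elevators, and replacing each vertex $i$ by a small tree. So a
point of $\Sigma$ is given by a vector in $\R^m$, length changes $\ell_e\in\R$,
and trees $C_i\in\M_{0,I_i}$. The tree $C_i$ is the image under the forgetful map
that keeps the end $i$, the ends in $\delta_i$, and the contracted end $j$ for
each elevator $ij$. Writing elevators as $e=ij$ with $i<j$, we obtain an integer
linear map
\[
\Phi:=\bigl(\ev_1,\ (z\circ(\ev_j-\ev_i))_{e},\ (C_i)_i\bigr):\
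\Sigma\longrightarrow P:=\R^m\times\R^E\times\prod_i\M_{0,I_i}.
\]
On each maximal cone of $\Sigma$, the function $z\circ(\ev_j-\ev_i)$ is
$\omega(e)\ell_e$ plus a linear combination of edge lengths of $C_i$ and $C_j$.
So $\Phi$ is a bijection that maps each maximal cone onto a maximal cone by a
triangular matrix of determinant $\prod_e\omega(e)$. That is,
\begin{equation}\label{eq:push}
\Phi_*\Sigma=\prod_{e\in E}\omega(e)\cdot P .
\end{equation}

Since $T$ is a tree, a unimodular change of coordinates of $\R^q$ preserving
$A_0$ turns the components of $\Ev$ into $\ev_1$, the functions
$z\circ(\ev_j-\ev_i)$ for $ij\in E$, and the left-hand sides of
\begin{align*}
\pi\circ(\ev_j-\ev_i)&=\pev_e(C_i)-\pev_e(C_j)&&\text{for } e=ij\in E,\\
\pev_a-\pi\circ\ev_i&=\pev_a(C_i)&&\text{for vertical } a\in\delta_i,\\
\CR_\lambda&=\CR_{\lambda^\to}(C_i)&&\text{for $\lambda$ satisfied at } i.
\end{align*}
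These identities hold on $\Sigma$: the first two because $\pi(p_i)=0$ and
elevators are vertical, the third by \ref{T2}. Hence all conditions are pulled
back from $P$. There, the conditions on $\ev_1$ and on the height differences cut
$\R^m\times\R^E$ down to its origin. The first displayed line gives the $D_e$,
and the other two cut out the $Z_i$. The claim follows from \eqref{eq:push} and
the projection formula.
\end{proof}

\subsection{Push-forwards along vertical ends}

\begin{proposition}\label{prop:push}
For a centered cycle $Z$ of any dimension $k$ and a vertical end $a$,
\[
(\pev_a)_*Z=\sum_{c=0}^r\deg(\pev_a^*\Lambda^c\cdot Z)\,\Lambda^{r-c}.
\]
\end{proposition}

\begin{proof}
Both sides vanish unless $0\leq k\leq r$, and then only the term $c=k$ can be
nonzero. By Proposition \ref{prop:key}, the left-hand side is supported in
$\Lambda^{r-k}$. By Remark \ref{rem:irred} it is a multiple of $\Lambda^{r-k}$.
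Intersecting with $\Lambda^k$ and applying the projection formula gives the
coefficient.
\end{proof}

\section{Cross-ratio floor diagrams}\label{sec:diagrams}

\begin{definition}[Cross-ratio floor diagram]\label{def:diagram}
A \emph{flow} on a floor tree $T$ assigns to each elevator $e=ij$ two integers
$c_{e,i},c_{e,j}\geq0$ with $c_{e,i}+c_{e,j}=m-1$. A \emph{cross-ratio floor
diagram} $\F$ is a floor tree with a flow. With $Z_i$ as in Construction
\ref{con:cut}, its multiplicity is
\[
\mult(\F):=\prod_{e\in E}\omega(e)\cdot\prod_{i=1}^n\mult(i),\qquad
\mult(i):=\deg\Bigl(\prod_{e\ni i}\pev_e^*\Lambda^{c_{e,i}}\cdot Z_i\Bigr).
\]
\end{definition}

\begin{remark}[Comparison with Goldner's definition]\label{rem:compare}
Let $m=3$. Items (1)--(3) of \cite[Definition 4.1]{G3} describe a floor tree,
$c_{e,i}$ is the flow entering the vertex $i$ along $e$, and the multiplicities
are those of \cite[Definition 4.3]{G3}. Two conventions are implicit in those
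definitions, and we read them as the proof in \cite{G3} does. First, each vertex
carries equally many ends of the three non-vertical directions. Second, an
elevator with flows $2$ and $0$ imposes a point only at the vertex that receives
the flow $2$, as in \cite[Construction 3.9]{G3}.

Item (4) of \cite[Definition 4.1]{G3} also prescribes the total flow
$\sum_{e\ni i}c_{e,i}$ into each vertex. This discards only diagrams of
multiplicity zero. At a vertex of positive size, the prescribed value is
\[
\#\Delta_i-2-\#\{\lambda\text{ satisfied at }i\}
-\sum_{a\in\delta_i\text{ vertical}}c_a ,
\]
which is $\dim Z_i$ by \eqref{eq:dim}. Any other value gives $\mult(i)=0$. At a
vertex of size zero, the prescribed value is $0$. There every $\pev_e$ is
constant on $Z_i$, so any positive $c_{e,i}$ gives $\mult(i)=0$. Hence
$\sum_\F\mult(\F)$ is the number $N^{\operatorname{floor}}$ of \cite{G3}.
\end{remark}

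\begin{remark}[Multiplicities via curves in $\R^{m-1}$]
Under $\pi$, the vertical ends of $\Delta_i$ become contracted ends. The point
$\pi(p_i)$ cuts the moduli space of the projected curves down to the same fan
$\M_{0,I_i}$, and the remaining conditions are given by the same functions on
it. So $\mult(i)$ is a count of curves in $\R^{m-1}$. For $m=3$ this is
\cite[Proposition 4.6]{G3}.
\end{remark}

\begin{example}
In Example \ref{ex:line} there is one floor tree. It has $\delta_1=\{-e_3\}$,
$\delta_2=\{u_0,u_1,u_2\}$ and an elevator $e$ of weight one. Here
$Z_1=\M_{0,3}$ and $Z_2=\M_{0,5}$, so only the flow $c_{e,1}=0$, $c_{e,2}=2$
contributes. We get $\mult(1)=1$, and $\mult(2)=1$ is the number of plane lines
through two points.
\end{example}

\section{Counting curves by cross-ratio floor diagrams}\label{sec:main}

By Remark \ref{rem:compare}, the case $m=3$ of the next result is
\cite[Theorem 5.1]{G3}.

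\begin{theorem}\label{thm:main}
Let $m\geq2$ and let $\Delta$ be a degree in $\R^m$. Consider point, tangency and
cross-ratio conditions as in Definition \ref{def:conditions} for which the
dimension \eqref{eq:dim} is zero. Then
\[
N=\sum_\F\mult(\F),
\]
where $\F$ runs over the cross-ratio floor diagrams for these conditions.
\end{theorem}

\begin{proof}
Both sides are linear in the weight of each tangency condition, and by \ref{I1}
they do not change when conditions are translated. So we may assume that the
conditions are centered. By Propositions \ref{prop:support} and
\ref{prop:weight}, it remains to show for each floor tree that
\begin{equation}\label{eq:split}
\deg\Bigl(\prod_{e\in E}D_e\cdot(Z_1\times\dots\times Z_n)\Bigr)
=\sum_{\text{flows}}\ \prod_{i=1}^n
\deg\Bigl(\prod_{e\ni i}\pev_e^*\Lambda^{c_{e,i}}\cdot Z_i\Bigr).
\end{equation}
We prove this for any tree and any centered cycles $Z_i$ such that the edges at
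$i$ label distinct vertical ends of $Z_i$ without tangency condition. We use
induction on $n$. The case $n=1$ is trivial.

Let $i$ be a leaf and $e=ij$ its edge. Let $Y$ be the Cartesian product of the
cycles at all other vertices, intersected with all $D_{e'}$ for $e'\neq e$. Let
$f:Z_i\to\R^r$ and $g:Y\to\R^r$ be the maps $\pev_e$ at $i$ and at $j$. Then
$D_e$ is the pull-back of the diagonal of $\R^r\times\R^r$ along $f\times g$, and
the intersection product in $\R^r$ is defined by intersecting with this diagonal.
By \ref{I1} and Proposition \ref{prop:push}, the left-hand side of
\eqref{eq:split} equals
\[
\deg\bigl(D_e\cdot(Z_i\times Y)\bigr)=\deg(f_*Z_i\cdot g_*Y)
=\sum_{c=0}^r\deg(f^*\Lambda^c\cdot Z_i)\,\deg(g^*\Lambda^{r-c}\cdot Y).
\]
The last factor is the left-hand side of \eqref{eq:split} for the tree without
the leaf $i$, with $Z_j$ replaced by the centered cycle
$\pev_e^*\Lambda^{r-c}\cdot Z_j$. Applying the induction hypothesis to it and
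putting $c_{e,i}=c$ and $c_{e,j}=r-c$ gives \eqref{eq:split}.
\end{proof}

As in \cite[Corollary 5.4]{G3}, there is an algebraic consequence. Suppose that
there are no tangency conditions and that \eqref{eq:dim} is zero. Let
$N^{\operatorname{alg}}$ be the number of isomorphism classes of $I$-marked
smooth rational curves with a rational map to $(\mathbb{C}^*)^m$ whose
coordinates have exactly the zeros and poles prescribed by $\Delta$, such that
the markings in $[n]$ go to given general points and the cross-ratios
$\lambda_1,\dots,\lambda_l$ take given general values.

\begin{corollary}
For every $m\geq2$ we have $N^{\operatorname{alg}}=\sum_\F\mult(\F)$.
\end{corollary}

\begin{proof}
Tyomkin's correspondence theorem \cite[Theorem 5.1]{Ty}, in the
intersection-theoretic form recorded in \cite[Section 1]{G3}, states that
$N^{\operatorname{alg}}=\deg(\Ev^*A'\cdot\M)$, where $A'$ prescribes general
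points and general nonzero values of the $\CR_\lambda$. Since $A'$ is a translate
of $A$, the claim follows from \ref{I1} and Theorem \ref{thm:main}.
\end{proof}

\end{document}
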